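\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\mb}{\overline{m}}

\title{Metastability for Parabolic Equations and Diffusion Processes\\
with Degeneration on the Boundary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the first and the second initial-boundary value problems for a small elliptic
perturbation of an operator that degenerates on the boundary. Freidlin and Koralov found the
limits of the solutions at time scales that grow as the perturbation vanishes. We give a short
proof of their two main theorems. All the estimates on transition times come from three explicit
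barriers that are valid up to the boundary. All the limiting hitting distributions come from one
application of the Harnack inequality. An example shows that an ellipticity condition used
implicitly in the original proof cannot be dropped.
\end{abstract}

\section{Introduction and the main results} \label{intro}

This paper concerns parabolic equations whose operator is the sum of a term that loses
ellipticity on the boundary and a small elliptic term. Freidlin and Koralov \cite{FK} showed that
such equations are metastable: when the time grows as the small parameter vanishes, the limit of
the solution changes at finitely many time scales. Our purpose is to prove their Theorems 1.1 and
1.2 by simpler means. Let us first describe the operators and the processes.

Let $D\subset\mathbb{R}^d$ be a bounded connected domain with a $C^4$ boundary, and let
$S_1,\dots,S_m$ be the connected components of $\partial D$. Identifying a vector field with
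differentiation along it, put
\[
L=v_0+\frac12\sum_{i=1}^d v_i^2,\qquad
\tilde L=\tilde v_0+\frac12\sum_{i=1}^d\tilde v_i^2,\qquad
L^\eps=L+\eps^2\tilde L,
\]
where the fields $v_i,\tilde v_i\in C^3(\mathbb{R}^d)$ satisfy the following conditions:

(a) on $\partial D$, the fields $v_0,\dots,v_d$ are tangent to $\partial D$, and $v_1,\dots,v_d$
span the tangent space;

(b) $v_1,\dots,v_d$ span $\mathbb{R}^d$ at each point of $D$;

(c) $\tilde v_1,\dots,\tilde v_d$ span $\mathbb{R}^d$ at each point of $\overline D$.

\noindent
By (a), the unit inward co-normal $n$ of $L^\eps$ is the same for all $\eps>0$. The reflected
diffusion with the generator $L^\eps$ solves
\[
dX^\eps_t=(v_0+\eps^2\tilde v_0)(X^\eps_t)\,dt+\sum_{i=1}^d v_i(X^\eps_t)\circ dW^i_t
+\eps\sum_{i=1}^d\tilde v_i(X^\eps_t)\circ d\tilde W^i_t+n(X^\eps_t)\,d\ell_t .
\]
Here the Wiener processes are independent, and the local time $\ell_t$ grows only on $\partial D$.
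The unperturbed process $X_t$ solves this equation with $\eps=0$ and without the last term. It
leaves $D$ and each $S_k$ invariant. On $S_k$, it has an elliptic generator $L_y$ and a unique
invariant probability measure $\pi_k$.

Near $S_k$, write $x=y+zn(y)$ with $y\in S_k$ and $z\ge0$. As $z\downarrow0$, the leading part of
$L$ is
\begin{equation} \label{K}
K=L_y+\alpha(y)z^2\partial_z^2+\beta(y)z\partial_z+z\mathcal{D}_y\partial_z,
\end{equation}
where $\mathcal{D}_y$ is a vector field on $S_k$ (see Section~\ref{structure}). As in \cite{FK},
we assume that, for each $k$,

(d) $\alpha>0$ on $S_k$, and $\int_{S_k}(\alpha-\beta)\,d\pi_k\neq0$.

\noindent
Conditions (a)--(d) are in force throughout. Three of the eight limits below also require that,
for each $k$,

(e) the operator $K$ is elliptic on $S_k\times(0,\infty)$.

There is exactly one number $\gamma_k\neq0$ such that $K(\varphi(y)z^{\gamma_k})=0$ for some
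positive function $\varphi$ (Lemma~\ref{spec}). The component $S_k$ is called attracting if
$\gamma_k>0$ and repelling if $\gamma_k<0$. We number the components so that
$\gamma_1\ge\dots\ge\gamma_m$, and denote the number of attracting ones by $\mb$. If $m=1$, the
condition $\gamma_1>\gamma_2$ below is void.

Two more kinds of measures enter the results, and their existence will be proved along the way.
If $\mb=0$, then $X_t$ has a unique invariant probability measure $\mu$ on $D$. Under (e), the law
of the point where $X^\eps_t$ first reaches $\partial D$, given that this point is in $S_k$, has a
weak limit $\nu_k$ as $\eps\downarrow0$. This limit is the same for all starting points in $D$.

For $g\in C(\overline D)$ and $\psi\in C(\partial D)$, consider the bounded solution of
\begin{equation} \label{pde}
\partial_tu^\eps=L^\eps u^\eps,\quad t>0,\ x\in D;\qquad u^\eps(0,x)=g(x),\quad x\in D,
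\end{equation}
with either the Dirichlet or the Neumann boundary condition. In both theorems, $x\in D$ is fixed,
$t=t(\eps)$, and $a\ll b$ means that $a/b\to0$ as $\eps\downarrow0$.

\begin{theorem} \label{dir}
Let $u^\eps$ solve \eqref{pde} with $u^\eps=\psi$ on $\partial D$.

(a) If $\gamma_1>0$, then there are continuous functions $p_1,\dots,p_{\mb}\ge0$ on $D$, whose sum
is one, such that
\begin{align}
\lim_{\eps\downarrow0}u^\eps(t,x)&=\sum_{k=1}^{\mb}p_k(x)\int_{S_k}g\,d\pi_k
&&\text{if } 1\ll t\ll|\ln\eps|, \label{D1}\\
\lim_{\eps\downarrow0}u^\eps(t,x)&=\sum_{k=1}^{\mb}p_k(x)\int_{S_k}\psi\,d\nu_k
&&\text{if } t\gg|\ln\eps| \text{ and {\rm(e)} holds}. \label{D2}
\end{align}

(b) If $\gamma_1<0$, then
\begin{align}
\lim_{\eps\downarrow0}u^\eps(t,x)&=\int_Dg\,d\mu
&&\text{if } 1\ll t\ll\eps^{\gamma_1}, \label{D3}\\
\lim_{\eps\downarrow0}u^\eps(t,x)&=\int_{S_1}\psi\,d\nu_1
&&\text{if } t\gg\eps^{\gamma_1},\ \gamma_1>\gamma_2, \text{ and {\rm(e)} holds}. \label{D4}
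\end{align}
\end{theorem}

\begin{theorem} \label{neu}
Let $u^\eps$ solve \eqref{pde} with $\partial u^\eps/\partial n=0$ on $\partial D$.

(a) If $\gamma_1>0$, then there are continuous functions $p^l_k\ge0$ on $D$, $1\le k\le l\le\mb$,
with $\sum_{k=1}^lp^l_k=1$ and $p^{\mb}_k=p_k$, such that
\begin{align}
\lim_{\eps\downarrow0}u^\eps(t,x)&=\sum_{k=1}^{\mb}p^{\mb}_k(x)\int_{S_k}g\,d\pi_k
&&\text{if } 1\ll t\ll\eps^{-\gamma_{\mb}}, \label{N1}\\
\lim_{\eps\downarrow0}u^\eps(t,x)&=\sum_{k=1}^{l}p^l_k(x)\int_{S_k}g\,d\pi_k
&&\text{if } \eps^{-\gamma_{l+1}}\ll t\ll\eps^{-\gamma_l},\ l<\mb,
\text{ and {\rm(e)} holds}, \label{N2}\\
\lim_{\eps\downarrow0}u^\eps(t,x)&=\int_{S_1}g\,d\pi_1
&&\text{if } t\gg\eps^{-\gamma_1} \text{ and } \gamma_1>\gamma_2. \label{N3}
\end{align}

(b) If $\gamma_1<0$, then
\begin{equation} \label{N4}
\lim_{\eps\downarrow0}u^\eps(t,x)=\int_Dg\,d\mu\qquad\text{if } t\gg1.
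\end{equation}
\end{theorem}

Two of the hypotheses are absent from the statements in the introduction of \cite{FK}. The proofs
there use both, and neither can be omitted. The inequality $\gamma_1>\gamma_2$ is imposed in
Section 5 of \cite{FK}. Without it, the labels of $S_1$ and $S_2$ could be exchanged in \eqref{D4}
and \eqref{N3}. Condition (e) is invoked in the proofs of Lemmas 3.2 and 3.5 of \cite{FK}, as
uniform ellipticity in the variables $(y,\ln z)$, and is made explicit in \cite[Section 2]{KL}.
We show in Section~\ref{example} that it does not follow from (a)--(d), and that \eqref{D2} can
fail without it. We do not claim that (e) is the weakest sufficient condition.

Let us describe the proof and compare it with the earlier ones. The argument of \cite{FK} treats
the layer $z=O(\eps)$ separately from the rest of the domain and joins the pieces by Markov
renewal processes. It involves uniform integrability of the transition times, exact asymptotics
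of mean exit times and transition probabilities, and boundary problems on a half-infinite
cylinder, with a Doob transform in the repelling case (see also \cite{FK21}). That approach has
since been developed for invariant manifolds of lower dimension \cite{FK24}, for abstract
semi-Markov processes \cite{KI}, and for repelling interfaces \cite{KL}. It yields information that
we do not pursue, such as the constants needed for homogenization. For the two theorems above,
these steps can be replaced by two lemmas.

The first (Lemma~\ref{barriers}) provides three barriers comparable to powers of $z+\eps$.
Composition with a concave function makes them valid in the layer $z=O(\eps)$ as well. The bounds
on the transition times then follow from the It\^o formula and one use of the strong Markov
property (Section~\ref{times}). The second (Lemma~\ref{harnack}) applies the Harnack inequality on
a cylinder of fixed length in the variable $\ln(z+\eps)$. It gives the limiting law both of
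arrival at $S_k$ and of departure from its neighborhood, whatever the sign of $\gamma_k$
(Section~\ref{hitting}). The theorems are deduced in Section~\ref{meta}.

Several ingredients are borrowed. The convex function $\Lambda$ of Lemma~\ref{spec} is a moment
Lyapunov function \cite{Ar}, and the use of its non-zero root goes back at least to \cite{BS}.
From \cite{FK} we take the combination of three eigenfunctions (Lemma 3.8 there), the summation
over successive approaches to a surface (Lemma 3.3), the restart at time $t-T$ (Lemma 3.10), and
the description of $p^l_k$ by a finite Markov chain. Producing a supersolution by a concave change
of variable is the classical device behind Hopf's barrier. Deducing the decay of oscillations
from the Harnack inequality is also classical \cite{Mo}.

No result of \cite{FK} or its sequels is assumed. We use basic elliptic theory (maximum
principles, Schauder theory, the Fredholm alternative, existence of a principal eigenfunction;
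see \cite{GT}, \cite{Pin}), the probabilistic representation of solutions \cite{F85}, and the
following standard facts about operators without a zero-order term.

\smallskip
\noindent{\bf (H)} \emph{Harnack inequality} \cite[Corollary 9.25]{GT}. If $A$ is uniformly
elliptic with bounded coefficients in a connected domain, $Au=0$ and $u\ge0$ there, and $B$ is a
compact subset, then $\max_Bu\le C\min_Bu$. The constant depends on $A$ only through the
ellipticity constant and the bound on the coefficients.

\smallskip
\noindent{\bf (S)} \emph{Stability.} On a fixed compact domain of class $C^3$, let the
coefficients of $A^\eps$ converge uniformly to those of an elliptic operator $A^0$, all the
coefficients being $C^1$. Then the solutions of $A^\eps u^\eps=0$ with fixed continuous boundary
values converge uniformly to $u^0$. (For smooth boundary values, $A^\eps(u^\eps-u^0)\to0$
uniformly, and the maximum principle applies. The general case follows by approximation.)

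\smallskip
\noindent{\bf (E)} \emph{Ergodic theorem} (\cite[Chapters 3, 4]{Kh}, \cite[Theorem 6.1]{MT}). Let
$A$ be elliptic, with $C^1$ coefficients, on a connected manifold without boundary. Suppose that
$AV\le C-cV$, where $c>0$ and $V\ge0$ is a $C^2$ function with compact sublevel sets. Then the
diffusion generated by $A$ does not explode and has a unique invariant probability measure. Its
law at time $T$ converges to this measure in total variation as $T\to\infty$, locally uniformly in
the starting point. On a compact manifold, one can take $V=0$.

\section{The operator $L^\eps$ near the boundary, and the construction of barriers}
\label{structure}

From now on, $\eps$ is sufficiently small, and $c,C$ denote positive constants that do not depend
on $\eps$, $x$, or $t$. We write $a\asymp b$ if $c\le a/b\le C$.

Extend $z$ to a $C^3$ function on $\overline D$ that is positive in $D$. For small
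$\delta\le1/2$, the set $\{z\le\delta\}$ is a disjoint union of collars
$U_k=S_k\times[0,\delta]$. Let $\Gamma_k=S_k\times\{\delta\}$. Note that
$\partial/\partial n=\partial_z$ on $\partial D$. In this section we work in one collar and omit
the index $k$.

The map $(y,z)\mapsto y+zn(y)$ is $C^3$ and is affine in $z$. Hence the components of $v_i$ in the
coordinates $(y,z)$ are $C^2$, and so are their derivatives in $z$. By (a), the $z$-component
vanishes at $z=0$. Thus $v_i$ is a combination of the fields $\partial_{y_j}$ and $z\partial_z$
with $C^2$ coefficients, and $L$ is a quadratic polynomial in these fields with $C^1$
coefficients. The operator $K$ in \eqref{K} is obtained by setting $z=0$ in these coefficients.

Put
\[
r=z+\eps,\qquad s=\ln r,\qquad \omega=r+\eps/r .
\]
Then $z\partial_z=(1-\eps/r)\partial_s$, $\eps\partial_z=(\eps/r)\partial_s$, and
$\partial_s(\eps/r)=-\eps/r$. This gives the following description of $L^\eps$.

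\smallskip
\noindent$(*)$ \emph{In the variables $(y,s)$, the coefficients of $L^\eps$ are $C^1$ functions of
$(y,z,\eps,\eps/r)$. When the last three arguments are set to zero, they become the coefficients
of $K$ in the variables $(y,\ln z)$.}
\smallskip

In particular, the coefficients are bounded and differ from those of $K$ by $O(\omega)$. Their
boundedness implies that
\begin{equation} \label{crude}
|L^\eps\ln r|\le C,\qquad |L^\eps r^{-1}|\le Cr^{-1}\qquad\text{on }\overline D .
\end{equation}
We will also need the chain rule
\begin{equation} \label{chain}
L^\eps\Phi(f)=\Phi'(f)L^\eps f+\Phi''(f)G(f),\qquad
G(f)=\frac12\sum_{i=1}^d\big((v_if)^2+\eps^2(\tilde v_if)^2\big)\ge c(\eps\partial_zf)^2,
\end{equation}
where the inequality is due to (c).

For $\lambda\in\mathbb{R}$, we have $K(\phi(y)z^\lambda)=z^\lambda M_\lambda\phi$ with
\[
M_\lambda=L_y+\lambda\mathcal{D}_y+\lambda(\lambda-1)\alpha+\lambda\beta .
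\]
Let $\Lambda(\lambda)$ be the principal eigenvalue of the elliptic operator $M_\lambda$ on $S$,
and let $\varphi_\lambda\in C^2(S)$ be a positive eigenfunction.

\begin{lemma} \label{spec}
The function $\Lambda$ has exactly one non-zero root $\gamma$. It has the sign of
$b=\int_S(\alpha-\beta)\,d\pi$, and $\Lambda(\gamma/2)<0$.
\end{lemma}

\begin{proof}
For a positive $\phi\in C^2(S)$, evaluation at the extremum points of $\phi/\varphi_\lambda$ gives
\[
\min_S(M_\lambda\phi/\phi)\le\Lambda(\lambda)\le\max_S(M_\lambda\phi/\phi).
\]
We make three choices of $\phi$. First, $\phi=1$ shows that $\Lambda(0)=0$ and that
$\Lambda(\lambda)\to\infty$ as $|\lambda|\to\infty$. Second, $\phi=1+\lambda\phi_1$, where
$L_y\phi_1=\alpha-\beta-b$, shows that $\Lambda(\lambda)=-b\lambda+O(\lambda^2)$ as
$\lambda\to0$. Third, $e^{-f}Ke^f$ is the sum of $Kf$ and a non-negative quadratic form in
$\nabla f$, and so is convex in $f$. Taking
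$\phi=\varphi_{\lambda_1}^\theta\varphi_{\lambda_2}^{1-\theta}$ and
$\lambda=\theta\lambda_1+(1-\theta)\lambda_2$, we see that $\Lambda$ is convex. Since $b\ne0$,
these properties imply the lemma.
\end{proof}

The next lemma is the source of all our estimates on transition times. Its inequalities hold in
the entire collar, including the layer where $z$ is of order $\eps$.

\begin{lemma} \label{barriers}
If $\delta$ is sufficiently small, then, for all small $\eps$, there are functions
$h^+,h^-,w\in C^2(U)$ such that $h^\pm\asymp r^\gamma$, $w\asymp r^{\gamma/2}$, and
\begin{equation} \label{ineq}
L^\eps h^+\le0,\qquad L^\eps h^-\ge0,\qquad L^\eps w\le-cw\qquad\text{in }U.
\end{equation}
If $f$ is any of the three, then $|\nabla_{y,s}\ln f|\le C$ and $\gamma\,\partial_s\ln f\ge c$.
\end{lemma}

\begin{proof}
Let $e_\lambda=\varphi_\lambda(y)r^\lambda$. By $(*)$,
$L^\eps e_\lambda=(\Lambda(\lambda)+O(\omega))e_\lambda$. Fix $0<\theta<\min(1,|\gamma|)$, so that
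$\Lambda(\gamma\pm\theta)\ne0$, and put
\[
\hat h^\pm=e_\gamma\mp\kappa\Big(\frac{e_{\gamma+\theta}}{\Lambda(\gamma+\theta)}
+\frac{\eps^\theta e_{\gamma-\theta}}{\Lambda(\gamma-\theta)}\Big),\qquad \hat w=e_{\gamma/2}.
\]
Since $\eps\le r\le1$, the expression in parentheses and its gradient in $(y,s)$ are
$O(r^\gamma)$. We can therefore fix $\kappa>0$ so small that $\hat h^\pm$ and $\hat w$ have all
the required properties other than \eqref{ineq}. As $r^\theta+(\eps/r)^\theta\ge\omega^\theta$,
\[
\pm L^\eps\hat h^\pm\le(C\omega-c\kappa\omega^\theta)r^\gamma,\qquad
L^\eps\hat w\le(\Lambda(\gamma/2)+C\omega)\hat w .
\]
Thus \eqref{ineq} holds wherever $\omega$ is below a certain positive constant. Fix a small
$\delta$ and a large $R$ so that this is the case at all points of $U$ outside the layer
$\{r\le R\eps\}$.

It remains to correct the functions in the layer. Let $f$ be one of
\[
\eps^{-\gamma}\hat h^+,\qquad -\eps^{-\gamma}\hat h^-,\qquad \eps^{-\gamma/2}\hat w .
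\]
In the layer, $r\asymp\eps$, so $|f|\asymp1$ and $|\eps\partial_zf|\asymp1$. Hence there are
constants such that $|f|\le C_0$, $L^\eps f\le C_0$, and $G(f)\ge c_0>0$ in the layer. Take a
continuous compactly supported function $\eta\ge0$ that is equal to $(C_0+1)/c_0$ on
$[-C_0,C_0]$, and define $\Phi$ by
\[
\Phi''=-\eta\Phi',\qquad \Phi(0)=0,\qquad \Phi'(0)=1 .
\]
Both $\Phi'(a)$ and $\Phi(a)/a$ lie between two positive constants on the whole line. So replacing
$f$ by $\Phi(f)$ multiplies $f$ and $\nabla\ln|f|$ by factors $\asymp1$. By \eqref{chain},
\[
L^\eps\Phi(f)=\Phi'(f)\big(L^\eps f-\eta(f)G(f)\big).
\]
The last factor is at most $L^\eps f$ everywhere, and at most $-1\le-|f|/C_0$ in the layer.
Therefore $h^\pm=\pm\eps^\gamma\Phi(\pm\eps^{-\gamma}\hat h^\pm)$ and
$w=\eps^{\gamma/2}\Phi(\eps^{-\gamma/2}\hat w)$ have the required properties.
\end{proof}

\noindent
REMARK. The computation for $\hat w$ is also valid with $\eps=0$. It shows that
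$w^0=\varphi_{\gamma/2}(y)z^{\gamma/2}$ satisfies $Lw^0\le-cw^0$ in $U\setminus S$. If $S$ is
repelling, then $w^0$ tends to infinity at $S$.
\medskip

We fix one $\delta$ that suits all the components. If (e) holds, we also take it so small that $L$
is uniformly elliptic in the variables $(y,\ln z)$ in each collar. The quadratic form of $L^\eps$
at a covector $\xi\,dy+\xi_0\,ds$ is then at least
\begin{equation} \label{ell}
c\big(|\xi|^2+(1-\eps/r)^2\xi_0^2\big)+c(\eps/r)^2\xi_0^2\ \ge\ \tfrac c2\big(|\xi|^2+\xi_0^2\big).
\end{equation}

\section{The time it takes to reach or to leave a neighborhood of the boundary} \label{times}

Let $\tau(F)$ be the first time when $X^\eps_t$ belongs to a closed set $F$, and let
$\tau=\tau(\partial D)$. The starting point is indicated by a subscript, as in $\PP_x$.

Let $\sigma$ be a stopping time, and let $V$ be a $C^2$ function on a compact set that contains the
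trajectory up to time $\sigma$. Suppose that either $\sigma\le\tau$ or $\partial_zV\le0$ on
$\partial D$. Then the local time term in the It\^o formula for $V(X^\eps_{t\wedge\sigma})$ is
non-positive. Consequently, for constants $a>0$ and $b\ge0$,
\begin{align}
\PP_x(\sigma\le t)&\le(V(x)+bt)/a
&&\text{if } V\ge0,\ L^\eps V\le b,\ V(X^\eps_\sigma)\ge a; \label{ito1}\\
\EE_x\sigma&\le(V(x)-\min V)/a
&&\text{if } L^\eps V\le-a. \label{ito2}
\end{align}
We first show that the transitions do not occur too early.

\begin{lemma} \label{lower}
Let $x\in\overline D$ and $t\ge0$.

(a) If $\gamma_k>0$, $x\in U_k$, and $0<\varkappa\le\delta$, then
\[
\PP_x(\tau(\Gamma_k)<\tau)\le Cr(x)^{\gamma_k},\qquad
\PP_x\big(\tau(\{z\ge\varkappa\})\le t\big)\le
C\varkappa^{-\gamma_k}\big(r(x)^{\gamma_k}+\eps^{\gamma_k}t\big).
\]

(b) $\PP_x(\tau\le t)\le C(1+|\ln r(x)|+t)/|\ln\eps|$.

(c) If $\gamma_k<0$, then $\PP_x(\tau(S_k)\le t)\le C\eps^{-\gamma_k}(r(x)^{\gamma_k}+t)$.

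(d) If $\gamma_1<0$, then $\EE_x\,r(X^\eps_t)^{\gamma_1/2}\le Cr(x)^{\gamma_m/2}$.
\end{lemma}

\begin{proof}
(a) The first bound holds because $h^+_k(X^\eps_t)$ is a positive supermartingale until time
$\tau\wedge\tau(\Gamma_k)$. For the second, let $V=h^+_k+C_1\eps^{\gamma_k+1}/r$. On $S_k$, we have
$\partial_zV\le(C-C_1)\eps^{\gamma_k-1}\le0$ if $C_1$ is large. Moreover, $V\asymp r^{\gamma_k}$,
and $L^\eps V\le C\eps^{\gamma_k}$ by \eqref{crude}. Now apply \eqref{ito1}.

(b) Apply \eqref{ito1} and \eqref{crude} to $V=\max_{\overline D}\ln r-\ln r$.

(c) Take a smooth cutoff $0\le\chi(z)\le1$ that is equal to one for $z\le\delta/3$ and to zero for
$z\ge2\delta/3$. Let $V=\chi h^+_k$, extended by zero outside $U_k$. Where $\chi$ varies, $h^+_k$
and its gradient are bounded, so $L^\eps V\le C$. On $S_k$, we have $\partial_zV<0$ and
$V\asymp\eps^{\gamma_k}$. Apply \eqref{ito1} again.

(d) In the same way, $V=\sum_k\chi w_k$ satisfies $L^\eps V\le C-cV$, and $\partial_zV<0$ on
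$\partial D$. The It\^o formula for $e^{ct}V(X^\eps_t)$ gives $\EE_xV(X^\eps_t)\le V(x)+C/c$.
Finally, $cr^{\gamma_1/2}\le1+V\le Cr^{\gamma_m/2}$.
\end{proof}

Next, we show that the transitions do not occur too late. Put
\[
T_k=\eps^{-\gamma_k}\quad(k\le\mb),\qquad T_{\mb+1}=1,\qquad
F_l^\zeta=(U_1\cup\dots\cup U_l)\cap\{z\le\zeta\}.
\]
In particular, $F^0_l=S_1\cup\dots\cup S_l$.

\begin{lemma} \label{upper}
There is $\delta'\in(0,\delta)$ such that the following bounds hold uniformly in
$x\in\overline D$ and $0\le\zeta<\delta'$.

(a) If $1\le l\le\mb$, then
$\EE_x\tau(F_l^\zeta)\le C\big(|\ln r(x)|+|\ln(\zeta+\eps)|+T_{l+1}\big)$.

(b) If $\gamma_1<0$, then $\EE_x\tau(S_1)\le C\eps^{\gamma_1}$.
\end{lemma}

\begin{proof}
Let $F=F_l^\zeta$ in case (a) and $F=S_1$ in case (b). Put $Q=\{z\ge\delta\}$ and
$\sigma=\tau(F\cup Q)$. By \eqref{chain}, $L^\eps\ln w_k\le L^\eps w_k/w_k\le-c$. For
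$x\in U_k\setminus F$, we use \eqref{ito2} with the following functions:
\[
\begin{array}{lll}
k>\mb: & V=\ln w_k, & \EE_x\sigma\le C(1+|\ln r(x)|);\\[3pt]
k\le l\le\mb: & V=\ln w_k, & \EE_x\sigma\le C(1+|\ln(\zeta+\eps)|);\\[3pt]
l<k\le\mb:\quad & V=\ln w_k-C_1\eps^{-\gamma_k}h^-_k,\quad & \EE_x\sigma\le CT_k\le CT_{l+1}.
\end{array}
\]
In the first line, $\partial_zV<0$ on $S_k$. In the second, $\sigma\le\tau$, and $z\ge\zeta$ up to
time $\sigma$. In the third, $\partial_zV\le(C-cC_1)/\eps\le0$ on $S_k$ if $C_1$ is large. In case
(b), only the first line occurs.

We claim that, for a sufficiently small fixed $\delta'$,
\begin{equation} \label{success}
\PP_x(\tau<\tau(\Gamma_1))\ge cq,\qquad x\in S_1\times\{\delta'\},\qquad
\text{where } q=\min(1,\eps^{-\gamma_1}).
\end{equation}
If $\gamma_1>0$, this follows from Lemma~\ref{lower}(a). If $\gamma_1<0$, optional stopping for the
submartingale $h^-_1(X^\eps_t)$ gives
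\[
c(\delta'+\eps)^{\gamma_1}\le C\delta^{\gamma_1}+C\eps^{\gamma_1}\PP_x(\tau<\tau(\Gamma_1)),
\]
with constants independent of $\delta'$. This yields \eqref{success} when $\delta'$ is small.

Let $H=\sup_{x\in Q}\EE_x\tau(F)$, which is finite since $L^\eps$ is elliptic on $\overline D$.
The operator $L$ is elliptic on the closure of the connected domain $\{z>\delta'\}$. Hence the
process started in $Q$ leaves this domain in mean time at most $C$. By (S) and the strong maximum
principle, it leaves through $S_1\times\{\delta'\}$ with probability at least $c$. From there, by
\eqref{success}, it reaches $F$ before $Q$ with probability at least $cq$. The strong Markov
property gives
\[
H\le C+\sup_{z(x)=\delta'}\EE_x\sigma+(1-cq)H .
\]
Solving for $H$ and using $\EE_x\tau(F)\le\EE_x\sigma+H$, we obtain both statements.
\end{proof}

\section{Limits of the hitting distributions and of the transition probabilities} \label{hitting}

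Condition (e) enters the proof only through the following lemma.

\begin{lemma} \label{harnack}
Assume {\rm(e)}. For each $k$, there are probability measures $\nu_k$ on $S_k$ and $\tilde\nu_k$ on
$\Gamma_k$ such that, for every continuous $f$,
\begin{align*}
\lim_{\eps\downarrow0}\EE_x\big[f(X^\eps_\tau)\,\big|\,X^\eps_\tau\in S_k\big]
&=\int_{S_k}f\,d\nu_k&&\text{for each }x\in D,\\
\lim_{\eps\downarrow0}\EE_xf(X^\eps_{\tau(\Gamma_k)})
&=\int_{\Gamma_k}f\,d\tilde\nu_k&&\text{uniformly in }x\in S_k.
\end{align*}
\end{lemma}

\begin{proof}
Both expectations have the form $J^\eps(x)=\EE_x[f(X^\eps_\sigma)\,|\,X^\eps_\sigma\in\Sigma]$,
where $(\Sigma,\sigma)$ is either $(S_k,\tau)$ or $(\Gamma_k,\tau(\Gamma_k))$. On $U_k$, let
$\rho$ be the distance from $\Sigma$ in the variable $s$. Its range $[0,\ln(1+\delta/\eps)]$ grows
without bound as $\eps\downarrow0$. Fix an integer $N\ge1$. For small $\eps$, the cylinder
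$\{\rho\le N+1\}\subset U_k$ contains neither the starting point nor the other end of the collar.
Let $u$ and $h$ solve $L^\eps u=L^\eps h=0$ in this cylinder, with
\[
u=f,\ \ h=1\ \text{ on }\Sigma,\qquad u=h=0\ \text{ on }\{\rho=N+1\}.
\]
For $0\le j\le N$, let $[a_j,b_j]$ be the range of $u/h$ on $\{\rho=j\}$.

First, $J^\eps(x)\in[a_N,b_N]$. Indeed, let $\sigma_1$ be the time of the first visit to
$\{\rho=N\}$, and let $\sigma_{i+1}$ be the time of the first such visit after the process has
reached $\{\rho=N+1\}$ following $\sigma_i$. The process cannot arrive at $\Sigma$ without
crossing $\{\rho=N\}$. By the strong Markov property,
\[
J^\eps(x)=\frac{\sum_i\EE_x[u(X^\eps_{\sigma_i});\ \sigma_i<\sigma]}
{\sum_i\EE_x[h(X^\eps_{\sigma_i});\ \sigma_i<\sigma]}\in[a_N,b_N].
\]

Second, this interval is short. Let $j<N$. By the maximum principle, $u-a_jh\ge0$ on
$\{j\le\rho\le N+1\}$. Apply (H) to $u-a_jh$ and to $h$ in $\{j<\rho<j+2\}$, with
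$B=\{\rho=j+1\}$. We get
\[
b_{j+1}-a_j\le C(a_{j+1}-a_j),
\]
where $C>1$ does not depend on $j$, $N$, or $\eps$, due to $(*)$ and \eqref{ell}. The maximum
principle also gives $b_{j+1}\le b_j$. Therefore $b_{j+1}-a_{j+1}\le(1-1/C)(b_j-a_j)$, and
\[
b_N-a_N\le2(1-1/C)^N\max|f| .
\]

Third, $a_N$ and $b_N$ converge as $\eps\downarrow0$. In the variables $(y,\rho)$, the cylinder is
fixed. The pair $(z,\eps/r)$ converges uniformly on it, to $(0,e^{-\rho})$ if $\Sigma=S_k$ and to
$(\delta e^{-\rho},0)$ if $\Sigma=\Gamma_k$. By $(*)$, \eqref{ell}, and (S), the functions $u$ and
$h$ converge uniformly. The limit of $h$ is positive on $\{\rho=N\}$ by the strong maximum
principle.

Since $N$ is arbitrary, $J^\eps(x)$ has a limit that does not depend on $x$, with the stated
uniformity. This limit is a positive linear functional of $f$ that is equal to one at $f=1$. It is
therefore given by a probability measure.
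\end{proof}

We can now identify the coefficients in the theorems. Define
\[
p^\eps_k(x)=\PP_x(X^\eps_\tau\in S_k)\quad(k\le m),\qquad
p^{l,\eps}_k(x)=\PP_x\big(X^\eps_{\tau(F^0_l)}\in S_k\big)\quad(k\le l\le\mb).
\]

\begin{lemma} \label{weights}
Suppose that $\gamma_1>0$. The following limits exist locally uniformly in $D$ and are continuous.

(a) $p_k=\lim_{\eps\downarrow0}p^\eps_k$. It is positive for $k\le\mb$ and zero for $k>\mb$.

(b) $p^l_k=\lim_{\eps\downarrow0}p^{l,\eps}_k$, provided that $l=\mb$ or {\rm(e)} holds. Moreover,
$p^{\mb}_k=p_k$.
\end{lemma}

\begin{proof}
(a) We have $L^\eps p^\eps_k=0$ and $0\le p^\eps_k\le1$. By Lemma~\ref{lower}(a),
$|p^\eps_k-\mathbf{1}_{j=k}|\le Cr^{\gamma_j}$ in $U_j$ for $j\le\mb$. By the interior Schauder
estimates, the family $p^\eps_k$ is precompact in $C^2_{\rm loc}(D)$. Each limit point is a bounded
solution of $Lp=0$ that tends to $\mathbf{1}_{j=k}$ at every attracting component $S_j$.

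There is at most one such solution. Indeed, let $f$ be the difference of two of them. In a
repelling collar $U_j$, the remark after Lemma~\ref{barriers} and the maximum principle give
$f\le\max_{\Gamma_j}f+\eta w^0_j$ for every $\eta>0$. So $f\le\max_{\Gamma_j}f$ there. If $\sup f$
were positive, it would thus be attained in $D$. Then $f$ would be a positive constant, although it
tends to zero at $S_1$. The same applies to $-f$. Uniqueness implies the convergence, and also
that $p_k=0$ for $k>\mb$. Positivity for $k\le\mb$ follows from the strong maximum principle.

(b) If $l=\mb$, then $0\le p^{l,\eps}_k-p^\eps_k\le\sum_{j>\mb}p^\eps_j\to0$. Let $l<\mb$. Consider
the Markov chain on $\{1,\dots,\mb\}$ with the positive transition probabilities
$\int p_j\,d\tilde\nu_i$ from $i$ to $j$. Let $a_j$ be the probability that this chain, started at
$j$, first visits $\{1,\dots,l\}$ at $k$. In particular, $a_j=\mathbf{1}_{j=k}$ for $j\le l$. Put
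\[
p^l_k=\sum_{j\le\mb}a_jp_j,\qquad
\Delta=\max_{j\le\mb}\ \sup_{S_j}|p^{l,\eps}_k-a_j| .
\]
Conditioning on the first step of the chain gives $\int p^l_k\,d\tilde\nu_i=a_i$ for $l<i\le\mb$.
Note that $p^{l,\eps}_k=a_j$ on $S_j$ for $j\le l$, and in particular on $S_1$. So part (a) and the
strong Markov property at time $\tau$ give
\begin{equation} \label{contract}
|p^{l,\eps}_k-p^l_k|\le(1-p_1)\Delta+o(1)\qquad\text{locally uniformly in }D.
\end{equation}
For $x\in S_i$ with $l<i\le\mb$, we have
$p^{l,\eps}_k(x)=\EE_xp^{l,\eps}_k(X^\eps_{\tau(\Gamma_i)})$. Since $p_1\ge c$ on $\Gamma_i$,
inequality \eqref{contract} and Lemma~\ref{harnack} imply that $\Delta\le(1-c)\Delta+o(1)$. Hence
$\Delta\to0$, and \eqref{contract} completes the proof.
\end{proof}

The functions $p_k$, $k\le\mb$, are non-negative and add up to one, being limits of probabilities.
The same is true of $p^l_k$, $k\le l$.

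\section{Metastable distributions, and the proofs of the main results} \label{meta}

The solutions of the Neumann and the Dirichlet problems are, respectively,
\begin{equation} \label{repr}
\EE_xg(X^\eps_t)\qquad\text{and}\qquad
\EE_x[g(X^\eps_t);\,\tau>t]+\EE_x[\psi(X^\eps_\tau);\,\tau\le t].
\end{equation}
Let $P_Tg(x)=\EE_xg(X_T)$. This function is continuous on $\overline D$, since $X_T$ depends
continuously on the starting point.

\begin{lemma} \label{restart}
For each fixed $T$, uniformly in $x\in\overline D$ and $t\ge T$,
\[
\EE_xg(X^\eps_t)=\EE_x(P_Tg)(X^\eps_{t-T})+o(1)\qquad\text{as }\eps\downarrow0 .
\]
\end{lemma}

\begin{proof}
The function $V=\eps^2/r$ satisfies $0\le V\le\eps$ and $|L^\eps V|\le C\eps$, while
$\partial_zV=-1$ on $\partial D$. By the It\^o formula, $\EE_x\ell_T\le C\eps(1+T)$. Start $X^\eps$
and $X$ at the same point and drive them by the same $W^i$. Their coefficients in the It\^o form
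are Lipschitz on $\overline D$. So, for $t\le T$,
\[
\EE_x|X^\eps_t-X_t|^2\le C\int_0^t\EE_x|X^\eps_{t'}-X_{t'}|^2\,dt'+C\eps^2T+C\EE_x\ell_T .
\]
By the Gronwall inequality, $\EE_xg(X^\eps_T)\to P_Tg(x)$ uniformly on $\overline D$. It remains to
use the Markov property at time $t-T$.
\end{proof}

\subsection{The case when there is an attracting component}

Let $1\le k\le l\le\mb$, $0<\varkappa\le\delta$, and $0\le\zeta<\delta'$. At time
$\tau(F^\zeta_l)$, the process is in some collar $U_j$ with $j\le l$, and $r\le\zeta+\eps$. By
Lemma~\ref{lower}(a), it then reaches $S_j$ before $\Gamma_j$ and stays in $\{z<\varkappa\}$ for a
further time $t$, except on an event of probability at most
$C_\varkappa((\zeta+\eps)^{\gamma_l}+t/T_l)$. The probability that $\tau(F^\zeta_l)>t$ is bounded
by Lemma~\ref{upper}(a) and the Chebyshev inequality. Thus, for all $x\in\overline D$ and $t>0$,
\begin{multline} \label{main}
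\big|\PP_x\big(X^\eps_t\in U_k,\ z(X^\eps_t)<\varkappa\big)-p^{l,\eps}_k(x)\big|\\
\le C_\varkappa\Big(\frac{|\ln r(x)|+|\ln(\zeta+\eps)|+T_{l+1}}{t}
+(\zeta+\eps)^{\gamma_l}+\frac{t}{T_l}\Big).
\end{multline}

\begin{proof}[Proof of Theorem~\ref{neu}(a)]
In \eqref{N1} and \eqref{N2}, we have $T_{l+1}\ll t\ll T_l$, with $l=\mb$ in \eqref{N1}. Let
$\eps\downarrow0$ and then $\zeta\downarrow0$ in \eqref{main}. By Lemma~\ref{weights},
\begin{equation} \label{mass}
\lim_{\eps\downarrow0}\PP_x\big(X^\eps_t\in U_k,\ z(X^\eps_t)<\varkappa\big)=p^l_k(x),
\qquad k\le l,\quad 0<\varkappa\le\delta .
\end{equation}
For \eqref{N3}, use \eqref{main} with $l=1$ and $\zeta=0$ at the time $t'=\sqrt{T_1T_2}$. Since
$\gamma_1>\gamma_2$, we have $|\ln\eps|+T_2\ll t'\ll T_1$. The right-hand side therefore tends to
zero uniformly in $x\in\overline D$, while $p^{1,\eps}_1=1$. By the Markov property at time $t-t'$,
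relation \eqref{mass} holds for $t\gg T_1$ as well, with $l=1$ and $p^1_1=1$.

In each case, \eqref{mass} also holds with $t-T$ in place of $t$, for any fixed $T$. The limits in
\eqref{mass} add up to one, $\varkappa$ is arbitrary, and $P_Tg$ is continuous. Lemma~\ref{restart}
therefore gives
\[
\limsup_{\eps\downarrow0}\Big|\EE_xg(X^\eps_t)-\sum_{k\le l}p^l_k(x)\int_{S_k}g\,d\pi_k\Big|
\le\max_{k\le l}\,\max_{S_k}\Big|P_Tg-\int_{S_k}g\,d\pi_k\Big| .
\]
By (E), applied on each $S_k$, the right-hand side tends to zero as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dir}(a)]
If $t\ll|\ln\eps|$, then $\PP_x(\tau\le t)\to0$ by Lemma~\ref{lower}(b). The two expressions in
\eqref{repr} then differ by $o(1)$, and \eqref{D1} follows from \eqref{N1}. If $t\gg|\ln\eps|$, then
$\PP_x(\tau>t)\to0$ by Lemma~\ref{upper}(a) with $l=\mb$ and $\zeta=0$. By Lemma~\ref{harnack},
\begin{equation} \label{late}
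u^\eps(t,x)=\EE_x\psi(X^\eps_\tau)+o(1)=\sum_{k=1}^mp^\eps_k(x)\int_{S_k}\psi\,d\nu_k+o(1).
\end{equation}
Now \eqref{D2} follows from Lemma~\ref{weights}(a).
\end{proof}

\subsection{The case when there are no attracting components}

\begin{proof}[Proof of Theorem~\ref{neu}(b)]
Let $V=\sum_k\chi w^0_k$, with the cutoff $\chi$ from the proof of Lemma~\ref{lower}. This function
tends to infinity at $\partial D$ and satisfies $LV\le C-cV$. By (E), the measure $\mu$ exists and
is unique, and $P_Tg\to\int_Dg\,d\mu$ locally uniformly in $D$. By Lemma~\ref{lower}(d), for each
$\zeta>0$,
\[
\PP_x\big(z(X^\eps_{t-T})<\zeta\big)\le Cr(x)^{\gamma_m/2}(\zeta+\eps)^{|\gamma_1|/2}.
\]
Together with Lemma~\ref{restart}, this gives
\[
\limsup_{\eps\downarrow0}\Big|\EE_xg(X^\eps_t)-\int_Dg\,d\mu\Big|
\le\max_{z\ge\zeta}\Big|P_Tg-\int_Dg\,d\mu\Big|+Cz(x)^{\gamma_m/2}\zeta^{|\gamma_1|/2}\max|g| .
\]
Let $T\to\infty$ and then $\zeta\downarrow0$.
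\end{proof}

\begin{proof}[Proof of Theorem~\ref{dir}(b)]
If $t\ll\eps^{\gamma_1}$, then $\PP_x(\tau\le t)\to0$ by Lemma~\ref{lower}(c), and \eqref{D3} follows
from \eqref{N4}. If $t\gg\eps^{\gamma_1}$, then $\PP_x(\tau>t)\to0$ by Lemma~\ref{upper}(b), so
\eqref{late} holds. For $k\ge2$, take $t'=\eps^{(\gamma_1+\gamma_2)/2}$. Since
$\eps^{\gamma_1}\ll t'\ll\eps^{\gamma_k}$, the same two lemmas give
\[
p^\eps_k(x)\le\PP_x(\tau>t')+\PP_x(\tau(S_k)\le t')\to0 .
\]
This proves \eqref{D4}.
\end{proof}

\section{An example where condition (e) fails} \label{example}

This section is not needed for the proofs above. It shows that, under (a)--(d) alone, the limit in
\eqref{D2} may not exist. The process in the example approaches the boundary along a logarithmic
spiral, so its exit point keeps rotating as $\eps\downarrow0$.

Let $D$ be the annulus with polar angle $y$ and radius $1+z$, $0<z<1$. Put $q=z(1-z)$ and, for a
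constant $a>0$,
\[
v_1=a\partial_y+q\partial_z,\quad v_2=aq\partial_y,\quad v_0=-v_1,\qquad
\tilde v_1=a\partial_y,\quad \tilde v_2=\partial_z,\quad \tilde v_0=0 .
\]
Conditions (a)--(d) hold, with $\alpha=1/2$ on both circles. On the inner circle, $\beta=-1/2$ and
$\gamma_1=2$. On the outer one, $\beta=3/2$ and $\gamma_2=-2$. The second-order part of $K$ has rank
one, so (e) fails.

Start the process $(Y_t,Z_t)$ at $x=(0,1/2)$, and regard $Y_t$ as real-valued. For $t\le\tau$,
\[
dZ_t=q(Z_t)\circ(dW^1_t-dt)+\eps\,d\tilde W^2_t,\qquad
a^{-1}dY_t=dW^1_t-dt+q(Z_t)\,dW^2_t+\eps\,d\tilde W^1_t .
\]
Thus $Z_t$ and $Y_t/a$ do not depend on $a$, and neither do the constants below. In this section,
let $r=q+\eps$, $\omega=r+\eps/r$, and
\[
H(z)=\ln\frac{z+\eps}{1-z+\eps}\in[-A,A],\qquad A=\ln(1+1/\eps).
\]
Since $H'=(1+2\eps)/(q+\eps+\eps^2)\asymp1/r$, the It\^o formula for $H_t=H(Z_t)$ gives
\[
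dH_t=(1+O(\eps/r))\,dW^1_t-(1+O(\eps/r))\,dt+O(\eps/r)\,d\tilde W^2_t,\qquad H_0=0 .
\]
This is a one-dimensional diffusion with the diffusion coefficient $(q^2+\eps^2)(H')^2\asymp1$.
Moreover,
\[
\int_{-A}^A\omega\,dH\le C\int_0^1(1+\eps/r^2)\,dz\le C .
\]
Hence its scale function $\mathfrak{s}$ satisfies $\mathfrak{s}'(H)\asymp e^{2H}$. It follows that
$\PP_x(H_\tau=-A)\to1$, and that the Green function on $[-A,A]$ is at most
$C(\mathfrak{s}(H)-\mathfrak{s}(-A))/\mathfrak{s}'(H)\le C$. Therefore
\[
\EE_x\tau\le CA,\qquad \EE_x\int_0^\tau\omega(Z_t)\,dt\le C .
\]
The coefficients of $dt$ and of the Wiener differentials in $d(Y_t/a-H_t)$ are $O(\omega)$, and
$\omega$ is bounded. So $\EE_x|Y_\tau-aH_\tau|\le Ca$. For $\psi=\cos y$ and $t\gg|\ln\eps|$, we
obtain
\[
\big|u^\eps(t,x)-\cos\big(a\ln(1+1/\eps)\big)\big|\le Ca+o(1).
\]
If $Ca<1$, then $u^\eps(t,x)$ has no limit as $\eps\downarrow0$.

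\end{document}
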